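\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\title[Real Families without Coalescing]
{Topological Triviality of Real Families \\
without Coalescing of Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the pairs $(n,k)$ for which every real analytic family of germs
$(\R^n,0)\to(\R^k,0)$ without coalescing of critical points is topologically
trivial: either $n-k\le 2$, or $n-k=3$ and $k\ge 3$. For all other pairs we
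construct polynomial counterexamples that satisfy Thom's $a_F$ condition. For
functions of four or more variables, triviality can fail even if the
topological type is constant. It does hold if the Hessian is indefinite, so a
real $\mu$-constant family becomes trivial after adding $u^2-v^2$.
\end{abstract}

\maketitle

Let $F:(\R^n\times\R,0)\to(\R^k,0)$, $n\ge k\ge 1$, be an analytic germ with
$F(0,t)\equiv 0$, regarded as a family $F_t(x)=F(x,t)$. The family is
\emph{without coalescing} if, near the origin, the set where $\p_xF$ has rank
less than $k$ is the $t$-axis. It is \emph{topologically trivial} if there is a
germ of homeomorphism $(x,t)\mapsto(h_t(x),t)$ with $h_t(0)=0$ and
$F_t\circ h_t=F_0$. Our main theorem says exactly when the first property
implies the second.

\begin{thm}\label{main}
Every family $F_t:(\R^n,0)\to(\R^k,0)$ without coalescing is topologically
trivial if and only if
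\begin{equation*}
n-k\le 2, \qquad\text{or}\qquad n-k=3 \ \text{ and }\ k\ge 3 .
\end{equation*}
For any other pair $(n,k)$ and any $\theta<1$ there is a polynomial family
without coalescing such that, near the origin,
\begin{equation}\label{thom}
|\p_tF|\le C\,|x|^\theta\,\min_{|\lambda|=1}|\p_x(\lambda\cdot F)| ,
\end{equation}
and such that for $t\ne0$ no germ of homeomorphism of $(\R^n,0)$ carries
$F_t\inv(0)$ onto $F_0\inv(0)$.
\end{thm}

For holomorphic functions, absence of coalescing means that the Milnor number
is constant. It implies Thom's $a_F$ condition \cite{le-saito} and topological
triviality: see \cite{le-ram,timourian} for $n\ne3$ and the recent preprint
\cite{openai} for $n=3$. Over the reals this leads to three questions.
\begin{enumerate}
\item In which dimensions is a family without coalescing topologically trivial?
\item Does the answer change if Thom's condition is assumed?
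\item Is the family trivial if, moreover, its members all have the same
topological type?
\end{enumerate}
The first was studied by King \cite{king}, whose paper is the closest earlier
work. He proved triviality for $n-k\le2$. In higher dimensions he found families
of polynomial functions whose topological type changes, and also non-trivial
families of constant type. As far as we know, the case $n-k=3$, which includes
functions of four variables, has remained undecided, and so has the second
question.

Inequality \eqref{thom} with $\theta>0$ implies Thom's condition. With
$\theta=1$ it implies triviality, by integration of Kuo's vector field
\cite{kuo}. Parusi\'nski \cite{parus} proved that Thom's condition is enough
for families of functions that are linear in $t$. Other sufficient conditions
are given in \cite{damon,fukuda,santos,espinel}. Theorem \ref{main} answers the
first two questions, and shows that Kuo's exponent cannot be lowered and that
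linearity cannot be dropped. For functions the third question also has a
negative answer, in every dimension not excluded by Theorem \ref{main}.

\begin{thm}\label{const}
For every $n\ge4$ and $\theta<1$ there is a polynomial family of functions on
$\R^n$, without coalescing and satisfying \eqref{thom}, whose members are all
topologically right equivalent and which is not topologically trivial.
\end{thm}

Section \ref{Ineq} reduces the construction of examples to differential
topology. It uses antipodal symmetry, as in \cite{looijenga}, and the addition
of a high power of $|x|^2$, a device that goes back to \cite{seifert}. The
positive part of Theorem \ref{main} is proved in Section \ref{Triv}, and the
examples are built in Section \ref{Ex}. In Section \ref{Hess} we find the
Hessians that force triviality, and apply the result to $\mu$-constant
families.

\begin{notation}
$B_r$ and $S_r$ are the closed ball and the sphere of radius $r$ in $\R^n$,
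$S=S_1$, and $D^j$ is a closed $j$-disc. For a linear map $A:\R^n\to\R^k$ we put
$\nu(A)=\min_{|\lambda|=1}|A^T\lambda|$. Thus $\nu(A)>0$ if and only if $A$ is
onto, and $|\nu(A)-\nu(A')|\le|A-A'|$. Smooth means $C^\infty$, and corners
created by gluing are rounded. The \emph{disc theorem} \cite{palais} says that
two embeddings of $D^j$ in the interior of a connected $j$-manifold are ambient
isotopic, up to a reflection of $D^j$.
\end{notation}

\section{Gradient Inequalities}\label{Ineq}

A smooth map $g:\R^n\setminus0\to\R^k$ is \emph{homogeneous} of degree $p>0$ if
$g(rx)=r^pg(x)$ for $r>0$. If such a map is a submersion then, by Euler's
identity, $0$ is a regular value of $g|_S$. Let $\varphi$ be a smooth, positive,
nondecreasing function of $|x|$, and put $g_\lambda=\lambda\cdot g$. The two
terms of $\nabla(\varphi g_\lambda)=\varphi\nabla g_\lambda+g_\lambda\nabla\varphi$
have scalar product $p\,\varphi\varphi'g_\lambda^2/|x|\ge0$. Hence
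\begin{equation}\label{euler}
\nu(d(\varphi g))\ge\varphi\,\nu(dg).
\end{equation}

\begin{thm}\label{approx}
Let $P:\R^n\to\R^k$ be a smooth map, submersive off the origin, with
$P(-x)=(-1)^pP(x)$ for an integer $p\ge2$. Suppose that $P=f$ for
$|x|\le r_1<1$ and $P=g$ for $|x|\ge1$, where $f$ and $g$ are homogeneous of
degree $p$ and $f$ is polynomial. Then there is a polynomial map
$Q=Q_p+\dots+Q_q$, with $q>p$, $Q_j$ homogeneous of degree $j$ and $Q_p=f$, such
that:
\begin{enumerate}
\item[(a)] $\nu(dQ(x))\ge c\,(|x|^{p-1}+|x|^{q-1})$ on $\R^n$, for some $c>0$;
\item[(b)] a positive multiple of $Q_q|_S$ is as $C^1$-close to $g|_S$ as we
wish;
\item[(c)] $Q\inv(0)$ is transverse to $S_r$ for $0<r\le r_1$ and for $r\ge1$,
and $Q\inv(0)$ and $P\inv(0)$ meet the shell $r_1\le|x|\le1$ in diffeomorphic
cobordisms.
\end{enumerate}
\end{thm}

\begin{proof}
By homogeneity and compactness there is $c_0>0$ such that $\nu(dP)$ and
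$\nu(dg)$ are at least $4c_0|x|^{p-1}$ for all $x\ne0$. Fix a small $\e<c_0$,
and write
\begin{equation*}
\|R\|_x=|x|^{-p}|R(x)|+|x|^{1-p}|dR(x)| .
\end{equation*}

Approximate $P$ on $B_3$ by a polynomial map in the $C^{p+1}$ norm, and
subtract the Taylor polynomial of order $p$ of the error at $0$. This gives a
polynomial map $P_1=f+O(|x|^{p+1})$ with $\|P_1-P\|_x\le\e$ for $0<|x|\le3$.

Next approximate $g|_S$ in the $C^1$ norm by a sum of homogeneous polynomial
maps $h_j$ of degree $j$. By the symmetry of $g$ we may keep only the terms
with $j\equiv p\pmod 2$. Then $h=\sum|x|^{p-j}h_j$ is homogeneous of degree $p$,
and we can arrange that $\|h-g\|_x\le\e$ for all $x\ne0$. Put
\begin{equation*}
w=(|x|/2)^N,\qquad Q=P_1+wh,\qquad q=N+p .
\end{equation*}
For large even $N$ the map $wh$ is polynomial and $q>\deg P_1$. So $Q_p=f$ and
$Q_q=wh$, which gives (b). For large $N$ we also have
\begin{equation}\label{two}
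\|Q-P\|_x\le2\e\ \text{ if } |x|\le1,\qquad
\|Q-(1+w)h\|_x\le2\e(1+w)\ \text{ if } |x|\ge1 .
\end{equation}
Indeed, $\|wh\|_x=O(N2^{-N})$ on $B_1$. In the second inequality,
$Q-(1+w)h=P_1-h$. Its norm is at most $2\e$ for $1\le|x|\le3$, since $P=g$
there. For $|x|\ge3$ it has polynomial growth independent of $N$, so it is at
most $\e w$ when $N$ is large.

By \eqref{two} and \eqref{euler},
\begin{equation*}
\nu(dQ)\ge 2c_0|x|^{p-1}\ \text{ if } |x|\le1,\qquad
\nu(dQ)\ge c_0(1+w)|x|^{p-1}\ \text{ if } |x|\ge1 .
\end{equation*}
This proves (a). Again by \eqref{two}, a positive multiple of the map
$\omega\mapsto Q(r\omega)$, $\omega\in S$, is within $3\e$ in the $C^1$ norm of
$f|_S$ if $r\le r_1$, and of $g|_S$ if $r\ge1$. On the shell, $Q$ is
$C^1$-close to $P$. For small $\e$, (c) follows from the stability of regular
level sets.
\end{proof}

\begin{cor}\label{family}
Let $Q$ be as above and let $\kappa>0$ be an even integer. Then the family
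\begin{equation*}
F(x,t)=\sum_{j=p}^q t^{\kappa(q-j)}Q_j(x)
\end{equation*}
is without coalescing and satisfies \eqref{thom} with $\theta=1-1/\kappa$.
\end{cor}

\begin{proof}
Put $s=t^\kappa$. For $t\ne0$ we have $F_t(x)=s^qQ(x/s)$, so by (a)
\begin{equation}\label{lower}
\nu(\p_xF)\ge c\,(s^{q-p}|x|^{p-1}+|x|^{q-1}).
\end{equation}
By continuity this holds for $t=0$ too. Since $p\ge2$, the critical set of each
$F_t$ is exactly the origin. For $p\le j<q$, the $j$-th term of $\p_tF$ is
bounded by a constant times
\begin{equation*}
s^{q-j-1/\kappa}|x|^j=|x|^{1-1/\kappa}\,s^{q-1-\beta}|x|^\beta,
\qquad \beta=j-1+1/\kappa .
\end{equation*}
As $p-1\le\beta\le q-1$, the factor $s^{q-1-\beta}|x|^\beta$ is at most the
larger of the two monomials in \eqref{lower}.
\end{proof}

\section{Topological Triviality}\label{Triv}

Let $F$ be a family without coalescing, $X=F\inv(0)$ and $X_t=F_t\inv(0)$. Call
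$x\in X_t\setminus0$ a \emph{fold} if $X_t$ is not transverse to $S_{|x|}$ at
$x$. Choose $r_0>0$ and then $I=[-t_0,t_0]$ so small that:
\begin{enumerate}
\item[(i)] $\p_xF$ is onto on $(B_{r_0}\setminus0)\times I$;
\item[(ii)] $X_0$ has no folds in $B_{r_0}$, and $X_t$ has no folds on $S_{r_0}$
for $t\in I$;
\item[(iii)] the folds do not accumulate at any point $(0,t)$ with
$t\in I\setminus0$.
\end{enumerate}
For (ii) see \cite{milnor}. For (iii), recall that Whitney's conditions for $X$
along the $t$-axis fail only on a discrete set \cite{loj}. At a fold, $X$ has a
normal vector of the form $(x,\tau)$. Along a sequence of folds tending to a
point of the axis, condition (a) would give $\tau/|x|\to0$, and this contradicts
condition (b).

From now on we consider only folds in $B_{r_0}$. By (ii) they tend uniformly to
$0$ as $t\to0$. For $t\ne0$ choose $0<r'<r\le r_0$ such that all folds of $X_t$
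satisfy $r'<|x|<r$. As in \cite{le-ram}, consider the \emph{vanishing
cobordism}
\begin{equation*}
W_t=X_t\cap\{r'\le|x|\le r\}.
\end{equation*}
Its inner boundary is the link of $F_t$, and its outer boundary is
diffeomorphic to the link of $F_0$. By Ehresmann's theorem its diffeomorphism
type depends only on the sign of $t$.

The following criterion is a variant of King's \cite{king}. As there and in
\cite{parus}, we first control the flow on the zero set. The controlled field
is then glued to Kuo's.

\begin{thm}\label{crit}
\begin{enumerate}
\item[(a)] If $W_t$ is a product cobordism for both signs of $t$, then $F$ is
topologically trivial.
\item[(b)] If $F$ is topologically trivial, then the identity of $W_t$ is
homotopic to a map into its inner boundary.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We work in $B_{r_0}\times I$. Let $0<r<r_0/2$. Choose $0<\delta<t_0$ such
that for $|t|\le\delta$ all folds satisfy $|x|<r$. Then choose $r'<r$ such that
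for $|t|\ge\delta/2$ all folds satisfy $|x|>r'$. Put
\begin{equation*}
K_t=X_t\cap B_r\ \text{ if } |t|\le\delta/2,\qquad
K_t=X_t\cap B_{r'}\ \text{ if } |t|\ge\delta .
\end{equation*}
Over $J=[\delta/2,\delta]$ the set $X\cap\{r'\le|x|\le r\}$ is a trivial bundle
with fibre $W_t$, so we may identify it with $L\times[0,1]\times J$, where
$L\times0$ is the inner boundary. For $t\in J$ put
\begin{equation*}
K_t=(X_t\cap B_{r'})\cup(L\times[0,a(t)]),
\end{equation*}
where $a:J\to[0,1]$ is smooth, equal to $1$ near $\delta/2$ and to $0$ near
$\delta$. Do the same over $-J$. The union $K$ of the $K_t$ is a compact
neighbourhood of the axis in $X$. Its frontier is a smooth hypersurface of $X$
on which $t$ is a submersion.

Take a smooth function $\rho$ on $B_{r_0}\times I$ whose restriction to $X$ is
negative in the interior of $K$, positive outside $K$, and regular along the
frontier. The map $(\rho,F,t)$ is a submersion at the points of this frontier.
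Put
\begin{equation*}
T=\{\rho\le0,\ |F|\le\e\},\qquad \Sigma=\{\rho=0,\ |F|\le\e\}.
\end{equation*}
By compactness, for small $\e>0$ the set $T$ lies in $\{|x|<2r\}$ and
$(\rho,F,t)$ is a submersion along $\Sigma$. Also $T$ is a neighbourhood of the
axis.

Since $r$ was arbitrary, we can choose a sequence of such data
$\rho_j,\e_j,T_j,\Sigma_j$ with $T_{j+1}\subset\{\rho_j<0,\ |F|<\e_j\}$ and
$\bigcap T_j=0\times I$. Off the axis the $\Sigma_j$ are disjoint and locally
finite. Near $\Sigma_j$ choose a vector field $V$ with $Vt=1$, $VF=0$ and
$V\rho_j=0$. Elsewhere use Kuo's field
\begin{equation*}
\p_t-(\p_xF)^T\bigl(\p_xF\,(\p_xF)^T\bigr)\inv\p_tF .
\end{equation*}
A partition of unity gives a smooth field $V$ off the axis with $Vt=1$, $VF=0$,
and $V\rho_j=0$ near each $\Sigma_j$.

On a trajectory with $|F|\le\e_j$, the set of times at which $\rho_j=0$ is open
and closed. So no trajectory enters or leaves $T_j$. A trajectory in
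$T_1\setminus T_j$ thus stays away from the axis and from $S_{r_0}$, and is
defined over all of $I$. The flow and its inverse preserve the $T_j$, which form
a basis of neighbourhoods of the axis. Hence both extend continuously to the
axis, and we obtain a trivialization.

(b) Let $h_t$ be a trivialization. Choose $r,r''\le r_0$ with
$B_r\subset h_t(B_{r''})\subset B_{r_0}$ for small $t$. Take $t\ne0$ so small
that $r$ can serve as the outer radius of $W_t$. Then $W_t$ lies in the
punctured cone $h_t(X_0\cap B_{r''}\setminus0)$, inside which it can be pushed
into $B_{r'}$. Compose this homotopy with the retraction of
$X_t\cap B_{r_0}\setminus0$ onto $W_t$ that collapses the two collars.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, positive part]
Take $\e>0$ and $|t|$ so small that $F_t|_{S_{r_0}}$ is a submersion wherever
$|F_t|\le\e$, and put $Y_t=B_{r_0}\cap\{|F_t|\le\e\}$. These compact manifolds
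with corners are diffeomorphic to one another. By Ehresmann's theorem
\begin{equation}\label{bundle}
F_t:Y_t\setminus X_t\longrightarrow\{v\in\R^k:\ 0<|v|\le\e\}
\end{equation}
is a fibre bundle. So $Y_t$ can be deformed into any neighbourhood of
$X_t\cap B_{r_0}$, keeping this set fixed. Being compact and semianalytic,
$X_t\cap B_{r_0}$ is a strong deformation retract of a small neighbourhood, and
therefore of $Y_t$. For $t=0$ it is a cone. Hence $Y_t$ and $X_t\cap B_{r_0}$
are contractible for all small $t$.

Fix $t\ne0$. Let $W=W_t$, with outer radius $r_0$, inner boundary $L$ and outer
boundary $L'$. We may assume $W\ne\emptyset$. The union of $W$ with the cone on
$L$ is contractible, so $H_*(W,L;\Z)=0$. Since $W$ is orientable, duality gives
$H_*(W,L';\Z)=0$. Each component of $W$ therefore has one inner and one outer
boundary component, and has the homology of each of them. If $\dim W=n-k\le2$,
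it is an interval or an annulus, and Theorem \ref{crit}(a) gives King's result.

Now let $n-k=3$ and $k\ge3$. By general position $Y_t\setminus X_t$ is simply
connected. The bundle \eqref{bundle} has a section, because $F_t$ makes
$Y_t\cap S_{r_0}$ a trivial bundle over the disc, with fibre $L'\ne\emptyset$.
By the homotopy sequence, the fibre $M$ of \eqref{bundle} is a simply connected
compact $3$-manifold. Its boundary consists of spheres, and capping them off
gives $S^3$ by Perelman's theorem \cite{morgan}.

As $F_t$ is a submersion near $W$, also on the two boundary spheres of the
shell, $W$ embeds in $M$ with $L'$ going onto $\p M$. So each component of $W$
is a region of $S^3$ bounded by two smooth spheres. By Alexander's theorem it is
diffeomorphic to $S^2\times[0,1]$, and Theorem \ref{crit}(a) applies.
\end{proof}

\section{Non-trivial Families}\label{Ex}

Let $f:\R^n\to\R^k$ be a homogeneous polynomial map of degree $p\ge2$,
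submersive off the origin, and let $L=f\inv(0)\cap S$. Let $\pi$ be the nearest
point projection onto $L$. For small $\e$ the map $(\pi,f)$ identifies
$S\cap\{|f|\le\e\}$ with $L\times D^k$.

Let $A\subset L$ be a compact submanifold of codimension $0$ such that
$A\times D^k$ lies in an open hemisphere. Let $Z$ be a compact $(n-k)$-manifold
with an embedding $A\subset\p Z$. We assume that
\begin{equation}\label{disc}
B_1\cup_{A\times D^k}(Z\times D^k)\quad\text{is diffeomorphic to }D^n .
\end{equation}
Attach two copies of $Z$ to $L\times[0,1]$, one along $A\times1$ and the other,
by the antipodal map, along $(-A)\times1$. The result is a cobordism $W$ from
$L=L\times0$ to a manifold $L'$. Put
\begin{equation*}
D_W=B_1\cup_{L\times D^k}(W\times D^k).
\end{equation*}
Define $P:D_W\to\R^k$ to be $f$ on $B_1$ and the projection to $D^k$ on
$W\times D^k$. With $E=S\cap\{|f|\ge\e\}$ we have
\begin{equation}\label{bdry}
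\p D_W=E\cup(W\times S^{k-1})\cup(L'\times D^k).
\end{equation}

\begin{lem}\label{real}
Assume \eqref{disc} and let $\theta<1$. There is a polynomial family $F$,
without coalescing and satisfying \eqref{thom}, such that:
\begin{enumerate}
\item[(a)] for $t\ne0$ the initial form of $F_t$ is a positive multiple of $f$,
so that the link of $F_t$ is ambient isotopic to $L$;
\item[(b)] the vanishing cobordism of $F$ is $W$;
\item[(c)] $F_0$ is homogeneous of degree greater than $p$, and some
diffeomorphism $S\to\p D_W$ carries its link onto $L'\times0$ and, if $k=1$,
carries $\{F_0>0\}$ onto $\{P>0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Near $L\times D^k$ use the coordinates $\pi(x/|x|)$, $\sigma=\log|x|$ and
$v=f(x)$. Identifying $\sigma$ with the collar coordinate of $W$ defines the
smooth structure of $D_W$. Then $P$ is smooth and is a submersion off the
origin. The antipodal map extends to an involution of $D_W$ which fixes only
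the origin and multiplies $P$ by $(-1)^p$.

In these coordinates the Euler field is $\p_\sigma+p\,v\p_v$. Extend
$\p_\sigma$ to an invariant field $\zeta_W$ on $W$ pointing outwards along $L'$.
Extend the Euler field over $W\times D^k$ by $\zeta_W+p\,v\p_v$. The resulting
invariant field $\zeta$ satisfies $\zeta P=pP$. It points outwards along all
three faces in \eqref{bdry}, and still does so after the corners are rounded.

We claim that there is an equivariant diffeomorphism $D_W\to B_1$ equal to the
identity near $0$. The piece $L\times[0,1]\times D^k$ is a collar on a part of
$S$. Absorbing it, we may regard $D_W$ as $B_1$ with two copies of $Z\times D^k$
attached. Let $H\subset B_1$ be a cap, cut off by a hyperplane, that contains a
neighbourhood of $A\times D^k$ and misses $0$. Then $H\cap(-H)=\emptyset$. The
manifold in \eqref{disc} is the boundary connected sum of $H\cup(Z\times D^k)$
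with a disc, so $H\cup(Z\times D^k)$ is a disc. By the disc theorem there is a
diffeomorphism $H\cup(Z\times D^k)\to H$ equal to the identity near the flat
face of $H$. Use its conjugate by the involution on the opposite side, and the
identity in between. This proves the claim.

By uniqueness of collars, applied in the quotient by the involution, we may
assume that the diffeomorphism takes $\zeta$ to the Euler field near $S$. Then
$P$, regarded as a map on $B_1$, satisfies Euler's identity near $S$. It
therefore extends homogeneously to $\R^n$, and the extension satisfies the
hypotheses of Theorem \ref{approx}. Let $F$ be the family of Corollary
\ref{family}, with $1-1/\kappa\ge\theta$. Assertion (a) follows from $Q_p=f$.
Since $F_t\inv(0)=t^\kappa Q\inv(0)$ for $t\neq0$ and $F_0=Q_q$, assertions (b)
and (c) follow from parts (c) and (b) of Theorem \ref{approx}.
\end{proof}

Most of our manifolds $Z$ come from knots. For $l\ge1$ take a smooth knot
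$S^l\subset S^{l+2}$ whose group is the trefoil group $\Pi$, namely the trefoil
or one of its iterated spins \cite{artin}. Remove a small open ball centred on
the knot. What remains is a disc $D^{l+2}$. It is the union of a tube
$D^2\times D^l$ around the rest of the knot and of its exterior $Z_l$, which
meet in $S^1\times D^l$. The tube meets $\p D^{l+2}$ in a standardly embedded
$D^2\times\p D^l$, so there is a diffeomorphism
\begin{equation}\label{psi}
\psi:(D^2\times D^l)\cup_{S^1\times D^l}Z_l\longrightarrow D^2\times D^l,
\qquad \psi=\mathrm{id}\ \text{ on } D^2\times\p D^l .
\end{equation}
The group $\pi_1(Z_l)=\Pi$ contains $\Z^2$, and the meridian $S^1$ generates
$H_1(Z_l)=\Z$. In particular $\pi_1(S^1\times D^l)$ injects into $\Pi$, and the
projection $S^1\times D^l\to S^1$ extends smoothly to $Z_l$.

\begin{proof}[Proof of Theorem \ref{main}, negative part]
By the local conic structure, if the germs $F_t\inv(0)$ and $F_0\inv(0)$ are
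ambient homeomorphic then their links are homotopy equivalent, and so are the
complements of their links. We apply Lemma \ref{real} and show that one of
these two conditions fails.

\smallskip
\emph{The pairs $(4,1)$ and $(5,2)$.} Write $x=(z,y)\in\C\times\R^{n-2}$ and
take, respectively,
\begin{equation*}
f=|z|^2-|y|^2,\qquad\qquad
f=z\gamma,\quad \gamma=|y|^2-|z|^2+i\,(y_1^2+y_2^2-y_3^2).
\end{equation*}
In both cases $f(e^{i\alpha}z,y)=e^{i(k-1)\alpha}f(z,y)$. Let us check that the
second map is a submersion at every $x\ne0$. If $f\ne0$, the image of $df$
contains $f$ and $if$, by homogeneity and by rotation. If $z=0$, then
$df=\gamma\,dz$ and $\gamma\ne0$. If $\gamma=0$, then $z\ne0$, $y\ne0$, and
$df=z\,d\gamma$ is onto.

The circle acts freely on $S\setminus\{z=0\}$, and the orbit space is the open
ball $|y|<1$. The image of $L$ in this ball is the circle $|y|^2=1/2$ in the
first case. In the second it is the pair of unlinked circles $|y|^2=1/2$,
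$y_3=\pm1/2$. Let $A=S^1\times D^1$ be the union of the orbits over a short arc
of this curve, and let $Z=Z_1$.

The set $A\times D^k$ is the union of the orbits over an embedded disc
$D^1\times D^k$ in the orbit space. By the disc theorem we can identify $B_1$
with $D^2\times D^1\times D^k$, the circle rotating the first factor, so that
the inclusion of $A\times D^k$ becomes
\begin{equation*}
(e^{i\alpha},b,v)\longmapsto(e^{i\alpha},b,e^{-i(k-1)\alpha}v).
\end{equation*}
This twist of $A\times D^k$ extends to a diffeomorphism of $Z\times D^k$, since
$e^{i\alpha}$ extends to $Z$. Hence the manifold in \eqref{disc} is
$((D^2\times D^1)\cup Z)\times D^k$, a disc by \eqref{psi}.

By \eqref{bdry}, the complement of the link of $F_0$ is homotopy equivalent to
the space $E'$ obtained from $E$ by attaching two copies of $Z\times S^{k-1}$
along $(\pm A)\times S^{k-1}$.

For $k=1$, $E$ consists of two solid tori. The cores of $\pm A$ generate the
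fundamental group of the one on which $f>0$. The corresponding component of
$E'$ has fundamental group $\Pi*_\Z\Pi$, which is not cyclic.

For $k=2$, $\pi_1(E)$ is the product of $\Z$, generated by an orbit, and the
free group on the meridians of the two circles. It contains no copy of $\Z^3$.
The groups $\pi_1((\pm A)\times S^1)=\Z^2$ inject into $\pi_1(E)$ and into
$\Pi\times\Z$. By van Kampen's theorem $\pi_1(E')$ contains $\Pi\times\Z$, and
hence $\Z^3$.

\smallskip
\emph{The pairs with $m=n-k\ge4$.} Here we use contractible manifolds, as in
\cite{church,king}. Take $f=|x|^2(x_1,\dots,x_k)$. For a unit vector
$\lambda\in\R^k\times0$ the derivative of $\lambda\cdot f$ in the direction
$\lambda$ is $|x|^2+2(\lambda\cdot x)^2$, so $f$ is a submersion off the origin.
Let $A$ be a small disc in $L=S^{m-1}$. Let $Z$ be a compact contractible
$m$-manifold with $\pi_1(\p Z)\ne1$ and $Z\times D^1\cong D^{m+1}$.

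For $m=4$ such a manifold was constructed by Mazur \cite{mazur}. For $m\ge5$,
following Newman \cite{newman}, take the complement in $S^m$ of an open regular
neighbourhood of a finite acyclic $2$-complex that is not simply connected.
Then $Z\times D^1$ is contractible, has simply connected boundary and dimension
at least $6$, so it is a disc by the h-cobordism theorem.

The manifold in \eqref{disc} is now a boundary connected sum of two discs. The
link of $F_0$ is a connected sum of two copies of $\p Z$, so it is not simply
connected. For $t\ne0$ the link of $F_t$ is $S^{m-1}$.
\end{proof}

\begin{rem}
In the example on $\R^4$, each $F_t$ with $t\ne0$ has a single critical point,
which is nondegenerate, while the link of $F_0$ is a knotted torus.
\end{rem}

\begin{proof}[Proof of Theorem \ref{const}]
Put $l=n-3$. Let $\Sigma\subset\R^3$ be a standard surface of genus two, and
take a $2$-sphere meeting it transversally in a circle $c$ that separates its
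two handles. Let $L_1=\Sigma$ if $n=4$, and
$L_1=\Sigma\times S^{n-4}\subset\R^3\times S^{n-4}\subset\R^{n-1}$ if $n>4$.
Identify $\R^{n-1}$ with an open hemisphere of $S$.

The hypersurface $L_1\cup(-L_1)$ is the regular zero set of an even smooth
function on $S$. Approximate this function by an even polynomial, and make the
polynomial homogeneous using powers of $|x|^2$. By Euler's identity the
resulting form $f$ has no critical points off the origin. After a small isotopy
of $L_1$ we have $L=L_1\cup(-L_1)$.

Thickening the $2$-sphere gives a submanifold $U\cong S^2\times D^l$ of the
hemisphere that meets $L$ in $A=c\times D^l$. By uniqueness of tubular
neighbourhoods we may assume that
\begin{equation*}
U=(D^2\times D^l)\cup(A\times D^1)\cup(D^2\times D^l),
\end{equation*}
with $f<0$ on the first piece and $f>0$ on the last. Take $Z=Z_l$. The last two
pieces of $U$ form an embedded $(n-1)$-disc in $S$. Hence, by the disc theorem,
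\begin{equation*}
(B_1,\ A\times D^1)\cong(D^2\times D^l\times D^1,\ S^1\times D^l\times D^1),
\end{equation*}
and \eqref{disc} follows from \eqref{psi}. Let $F$ be the family given by Lemma
\ref{real}.

The component of $W$ with inner boundary $L_1$ has fundamental group
$\pi_1(L_1)*_\Z\Pi$, where $\Z$ is generated by $c$. This $\Z$ injects into both
factors and is a proper subgroup of $\Pi$. So $\pi_1(L_1)$ is a proper subgroup
of the amalgam. By Theorem \ref{crit}(b), $F$ is not topologically trivial.

It remains to compare the members. Let $\Delta=(D^2\times D^l)\cup_AZ$, and let
$A'$ be the closure of $\p Z\setminus A$. Then $\p D_W$ is obtained from $S$ by
replacing $U$ with $\Delta\cup(A'\times D^1)\cup\Delta$, and likewise for $-U$.
The map $\psi$ of \eqref{psi} takes $A'$ onto $A$. Apply $\psi$ to both copies of
$\Delta$, and $\psi\times\mathrm{id}$ to $A'\times D^1$. This gives a
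diffeomorphism $\p D_W\to S$ under which $P$ and $f$ have the same sign.

By Lemma \ref{real}(c) there is therefore a diffeomorphism $\phi$ of $S$ such
that $F_0\circ\phi$ and $f$ have the same sign. Both have $0$ as a regular
value, so $F_0\circ\phi=af$ on $S$ for a smooth function $a>0$. If
$q=\deg F_0$, the homeomorphism
\begin{equation*}
r\omega\longmapsto\bigl(r^p/a(\omega)\bigr)^{1/q}\phi(\omega),
\qquad r\ge0,\ \omega\in S,
\end{equation*}
pulls $F_0$ back to $f$. Finally, $|\nabla f|\ge c_0|x|^{p-1}$ for some $c_0>0$.
By the Kuiper--Kuo theorem \cite{kuo}, adding terms of degree greater than $p$
does not change the topological right type of $f$. So, by Lemma \ref{real}(a),
$F_t$ is equivalent to $f$ for $t\ne0$ as well.
\end{proof}

\section{Functions with a Given Hessian}\label{Hess}

For families of functions, Theorem \ref{main} can be refined as follows.

\begin{thm}\label{hess}
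Let $H$ be a quadratic form on $\R^n$. The following conditions are
equivalent:
\begin{enumerate}
\item[(i)] every family of functions without coalescing, such that $F_0$ has
Hessian $H$ at the origin, is topologically trivial;
\item[(ii)] $H$ is indefinite or has corank at most $3$.
\end{enumerate}
\end{thm}

The main step is the next lemma.

\begin{lem}\label{stable}
If $G(x,t)$ is a family of functions without coalescing, then $G(x,t)+uv$ is
topologically trivial.
\end{lem}

\begin{proof}
Let $X_t=\{G_t+uv=0\}$. We show that the vanishing cobordism is a product for
small $t\ne0$, by modifying the squared distance so that it has no critical
points on $X_t\setminus0$.

Let $\Gamma_t$ be the set of $x\ne0$ such that $\nabla G_t(x)=\alpha x$ with
$\alpha G_t(x)\le0$. Note that $\alpha\ne0$. Along an analytic arc in $\Gamma_t$
issuing from $0$, the derivative of $G_t$ would be
$\alpha\langle x,\dot x\rangle$, so $G_t$ would have the sign of $\alpha$. By the
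curve selection lemma, $\Gamma_t$ therefore misses some ball $B_{r'}$, with $r'$
depending on $t$. Choose $r_0$ for the family $G+uv$ as in Section \ref{Triv},
so small that $\Gamma_0$ misses $B_{r_0}$. By compactness,
$\Gamma_t\cap B_{r_0}\subset B_{\eta(t)}$ with $\eta(t)\to0$ as $t\to0$.

Let $\chi:\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on
$(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Fix $0<b<1/16$ with
$\sqrt b+4b<2r_0^2$. On the half-plane $\{(w,u):w\ge0\}$ put $\sigma=w+u^2$ and
\begin{equation*}
\Phi=u^2+w\,\chi(\sigma/\delta)+\e\,(1+u)\bigl(1-\chi(\sigma/b)\bigr).
\end{equation*}
If first $\e>0$ and then $\delta>0$ are chosen small, we have:
\begin{enumerate}
\item[(a)] $\Phi\ge\sigma$, with equality for $\sigma\ge b$, while $\Phi\le2b$
and $|\Phi_u|\le1$ for $\sigma\le b$;
\item[(b)] $\Phi_w\ge0$, with equality for $\sigma\le\delta/2$;
\item[(c)] $|d\Phi|$ is bounded below by a positive constant.
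\end{enumerate}
Indeed, for $\sigma\ge\delta$ the difference $\Phi-\sigma$ is nonnegative and is
$O(\e)$ in the $C^1$ norm. For $\sigma\le\delta$ we have
$\Phi_w=\chi+w\chi'/\delta\ge0$, while $\Phi-\sigma$ and $\Phi_u$ are both
$\e+O(\sqrt\delta)$.

Now fix a small $t\ne0$, and define
\begin{equation*}
\Psi=\sigma+\chi(w/r'^2)\,(\Phi-\sigma),\qquad \rho=\Psi(|x|^2,u)+v^2 .
\end{equation*}
By (a) and (b), $\Psi_w>0$ where $\chi(w/r'^2)<1$. Elsewhere $d\Psi=d\Phi$. So
$\Psi_w\ge0$ and $d\Psi\ne0$ everywhere. Moreover
$\rho\ge\rho_0:=|x|^2+u^2+v^2$, with equality near $x=0$.

Suppose that $\rho$ has a critical point on $X_t\setminus0$ with $|x|\le r_0$.
Then, for some $\lambda\in\R$,
\begin{equation}\label{lagr}
2\Psi_w\,x=\lambda\nabla G_t,\qquad \Psi_u=\lambda v,\qquad 2v=\lambda u,
\qquad G_t=-uv .
\end{equation}
If $x=0$, then $\Psi_u=2u$ and $uv=0$, which forces $u=v=0$. So $x\ne0$. Then
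$\lambda\ne0$ because $d\Psi\ne0$, and $\Psi_w>0$ because $\nabla G_t\ne0$.
Since $\lambda G_t=-2v^2\le0$, we get $x\in\Gamma_t$.

It follows that $r'<|x|\le\eta(t)$ and $d\Psi=d\Phi$. By (b) we have
$\sigma>\delta/2$, so $u^2\ge\delta/4$ if $t$ is small. Uniformly in $t$ we have
$G_t=O(|x|^2)$ and $\nabla G_t=O(|x|)$. Thus $v=-G_t/u$ and $\lambda=2v/u$ are
$O(\eta(t)^2)$, and by \eqref{lagr} so is $d\Phi$. For small $t$ this
contradicts (c). Hence $X_t\cap\{r^2\le\rho\le r_0^2\}$ is a product cobordism
for every small $r>0$.

To identify it with the vanishing cobordism, it suffices to show that $r_0^2$ is
a regular value on $X_t$ of each $\rho_s=(1-s)\rho_0+s\rho$, $0\le s\le1$. Where
$\sigma>b$ we have $\rho_s=\rho_0$, and there are no folds on $S_{r_0}$. Where
$\sigma\le b$, the equation $\rho_s=r_0^2$ gives $v^2\ge r_0^2-2b$. At a critical
point we would also have $2v^2=u\,\p_u\rho_s\le\sqrt b$, as in \eqref{lagr}.
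This is excluded by the choice of $b$. The lemma now follows from Theorem
\ref{crit}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hess}]
By the Morse lemma with parameters, any nondegenerate part of $H$ can be split
off by an analytic change of coordinates that preserves $t$ and the axis. Thus
$F$ becomes the sum of a family $G$ without coalescing and a fixed quadratic
form in the other variables. If $H$ is indefinite, split off $uv$ and use Lemma
\ref{stable}. If $H$ has corank at most $3$, we can take $G$ in at most three
variables and use Theorem \ref{main}.

Conversely, let $H$ be semidefinite of corank $m\ge4$. Changing sign if
necessary, we may assume that $H$ is the Hessian of $-|u|^2$, $u\in\R^{n-m}$.
Let $G$ be the family on $\R^4$ constructed in the proof of Theorem \ref{main},
and put
\begin{equation*}
F=G(x,t)-|x'|^4-|u|^2,\qquad x'\in\R^{m-4}.
\end{equation*}
This family is without coalescing, and $F_0$ has Hessian $H$ because
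$\deg G_0>2$. Inside any ball centred at $0$, the set $\{F_t>0\}$ deformation
retracts onto $\{G_t>0\}$. Its local fundamental group is therefore $\Z$ for
$t\ne0$ and $\Pi*_\Z\Pi$ for $t=0$. So $F$ is not topologically trivial.
\end{proof}

\begin{cor}\label{mu}
Let $F_t:(\R^n,0)\to(\R,0)$ be an analytic family of singular germs whose
complexifications have constant finite Milnor number. Then $F+u^2-v^2$ is
topologically trivial over $\R$. So is $F$ itself if the Hessian of $F_0$ is
indefinite or has corank at most $3$.
\end{cor}

\begin{proof}
The sum of the Milnor numbers of the complex critical points of $F_t$ near the
origin equals the Milnor number of $F_0$. So the origin is the only critical
point, $F$ is without coalescing, and Theorem \ref{hess} applies.
\end{proof}

\begin{rem}
The construction of Section \ref{Ex} controls only the real critical points. We
do not know whether the conclusion of Corollary \ref{mu} holds for $F$ itself
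when the Hessian is semidefinite of corank at least $4$. Our examples show that
a proof would have to use more than the absence of real coalescing and the real
inequality \eqref{thom}.
\end{rem}

\end{document}
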